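\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\II}{\mathrm{II}}

\title{Capillary surfaces and the boundary effect\\ in the existence of black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Yau \cite{Y}: a compact initial data set of large radius contains an apparent horizon, and the mean curvature of its boundary lowers the threshold. The idea is to let the boundary act through a contact angle. We put into $M$ a drop of liquid that wets a given curve $\Gamma\subset\partial M$ completely and is held near $\Gamma$ by a potential. Stability forces the surface of the drop to consist of disks and spheres (in the orientable case). So if $\Gamma$ contracts in $M$, it already contracts in the drop.

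Both proofs use the reduction by Jang's equation due to Schoen and Yau \cite{SY81,SY83}. Yau then solves a weighted constant mean curvature Plateau problem for $\Gamma$, whose solution must be arranged to be a disk. On that surface he invokes the argument of \cite{SY83}, which takes another eigenfunction, another minimization and another second variation. We replace these steps by one unconstrained minimization and the Gauss--Bonnet formula. The constant improves, and the quantitative hypotheses are needed only near $\Gamma$. The main result is Theorem 5.2.

The tool is Gromov's capillary $\mu$-bubble \cite{G}; see also Li \cite{L}. The closest earlier work is that of Wu \cite{W}, who uses a variable contact angle to bound the width of the boundary when $R\ge0$. Our barrier at points of complete wetting adapts the one there. Weighted bubbles are used as in Chodosh--Li \cite{CL}, and $\mu$-bubbles were applied to the interior theorem of \cite{SY83} in \cite{HKKZ}. What we add is the coupling of angle and potential in Section 4, and its use to confine the drop to a tube around $\Gamma$.

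\section{Existence of stable capillary surfaces with prescribed mean curvature}

Throughout, $(M,g)$ is a smooth compact connected three-manifold with nonempty boundary and scalar curvature $R$. The outward unit normal of $\partial M$ is $\nu$, its second fundamental form is $\II=\nabla\nu$, and $H=\tr\II$. We write $\psi_\nu$ for $\langle\nabla\psi,\nu\rangle$, and likewise for other directions.

Let $\psi,h,\theta$ be smooth functions on $M$ with $0\le\theta<\pi/2$, and put $f=e^\psi$. For a set $V\subset M$ of finite perimeter, let $\Sigma_V$ and $S_V$ be the parts of its reduced boundary in the interior of $M$ and in $\partial M$. Define
\[
F(V)=\int_{\Sigma_V}f-\int_{S_V}f\cos\theta+\int_V fh. \tag{2.1}
\]
The last two terms are bounded, so a minimizing sequence has bounded perimeter and subconverges in $L^1$. Extend $(\cos\theta)\nu$ to a smooth field $T$ with $|T|\le1$. If $n$ is the outer normal of $V$, then
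\[
F(V)=\int_{\Sigma_V}f\,(1+\langle T,n\rangle)+\int_V\big(fh-\Div(fT)\big).
\]
The first integrand is the nonnegative convex function $f(|n|+\langle T,n\rangle)$ of $n$, so $F$ is lower semicontinuous. Hence $F$ has a minimizer $V$ among all sets of finite perimeter. We locate it by calibration.

\begin{lemma}
Let $B\subset M$ be relatively open, with frontier a regular level set of a smooth function. Let $Z$ be a Lipschitz field on $\overline B$ with $|Z|\le1$, equal on the frontier to the unit normal pointing into $B$. Up to null sets:
\begin{itemize}
\item[(a)] if $\Div(fZ)>fh$ in $B$ and $\langle Z,\nu\rangle\le\cos\theta$ on $\overline B\cap\partial M$, then $B\subset V$;
\item[(b)] if $\Div(fZ)>-fh$ in $B$ and $\langle Z,\nu\rangle\le-\cos\theta$ on $\overline B\cap\partial M$, then $B\cap V=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E=B\setminus V$. Then $\Sigma_E$ consists of the interface $\Sigma_+$ gained and the interface $\Sigma_-$ lost in passing from $V$ to $V\cup B$. The outer normal of $E$ on $\Sigma_+$ is $-Z$. So in case (a)
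\begin{align*}
\int_E\Div(fZ)&\le-\int_{\Sigma_+}f+\int_{\Sigma_-}f+\int_{S_E}f\cos\theta\\
&=F(V)-F(V\cup B)+\int_Efh\ \le\ \int_Efh,
\end{align*}
and $E$ is null. For (b), apply this to $M\setminus V$, which minimizes (2.1) with the signs of $h$ and $\cos\theta$ reversed.
\end{proof}

We use the following local regularity theorem (Taylor \cite{T}, De Philippis--Maggi \cite{DM1,DM2}; see \cite[Theorem 1.1]{CEL} for the Riemannian form). \emph{In dimension three, the interface of a minimizer of the capillary energy with smooth coefficients is a smooth embedded surface in the interior. Near each boundary point where $|\cos\theta|<1$ it is smooth up to $\partial M$, and meets $\partial M$ transversally along its own boundary.} The weight causes no difficulty, since $F$ is the usual capillary energy for the metric $fg$ and the potential $hf^{-1/2}$.

\begin{theorem}
Assume that $H+\psi_\nu>h$ at every point of $\partial M$ where $\theta=0$. Then, after a change on a null set, $V$ is relatively open and contains all these points. Its frontier $\Sigma$ is a compact smooth embedded surface, transverse to $\partial M$, with $\partial\Sigma=\Sigma\cap\partial M$.
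\end{theorem}

\begin{proof}
Take coordinates $x$ centered at such a point, let $d$ be the distance to $\partial M$, and put
\[
b=d+\varepsilon|x|^2,\qquad Z=-\nabla b/|\nabla b|.
\]
At $x=0$ we have $f^{-1}\Div(fZ)=H+\psi_\nu+O(\varepsilon)$. Fix $\varepsilon>0$ so small that this exceeds $h$. On $\partial M$ near $0$, the angle between $Z$ and $\nu$ is at least a positive multiple of $|x|$. On the other hand $\theta=O(|x|^2)$ there, because $\theta|_{\partial M}$ has a minimum at $0$. Thus Lemma 2.1(a) applies to $B=\{b<t\}$ for small $t>0$, and $V$ fills a neighborhood of the point. The regularity theorem applies at all other points.
\end{proof}

\section{The second variation}

The computation in this section is a weighted form of those in \cite{RS,L,W}; see also \cite{C}.

Let $\Sigma$ now denote one component of the frontier in Theorem 2.2. Let $N$ be its unit normal pointing into $V$, and put $A=\nabla N$ and $H_\Sigma=\tr A$. Along $\partial\Sigma$, let $\eta$ be the outward conormal in $\Sigma$, and let $\tau$ be the conormal in $\partial M$ pointing into $V$. Under the flow of a field $Y$ that is tangent to $\partial M$ and supported near $\Sigma$,
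\[
F'=\int_\Sigma(H_\Sigma+\psi_N-h)\langle Y,N\rangle f
+\int_{\partial\Sigma}\big(\cos\theta-\langle N,\nu\rangle\big)\langle Y,\tau\rangle f. \tag{3.1}
\]
At the minimizer both brackets vanish. Hence $H_\Sigma+\psi_N=h$, and along $\partial\Sigma$, where $\theta>0$,
\[
\nu=\cos\theta\,N+\sin\theta\,\eta,\qquad \tau=\sin\theta\,N-\cos\theta\,\eta. \tag{3.2}
\]

Given $\varphi\in C^\infty(\Sigma)$, choose $Y$ with $\langle Y,N\rangle=\varphi$ on $\Sigma$ and $Y=\varphi\tau/\sin\theta$ on $\partial\Sigma$. Along $\partial\Sigma$ the normals vary by
\[
N'=-\nabla^\Sigma\varphi-\varphi\cot\theta\,\nabla_\eta N,\qquad
\nu'=\frac{\varphi}{\sin\theta}\nabla_\tau\nu .
\]
The two brackets in (3.1) therefore have the derivatives
\[
-\Delta_\Sigma\varphi-\langle\nabla\psi,\nabla^\Sigma\varphi\rangle-Q\varphi
\qquad\text{and}\qquad
\sin\theta\,(\varphi_\eta-q\varphi),
\]
where
\begin{align*}
Q&=|A|^2+\Ric(N,N)-\nabla^2\psi(N,N)+h_N,\\
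q\sin\theta&=\II(\tau,\tau)-\cos\theta\,A(\eta,\eta)+\theta_\tau .
\end{align*}
Integration by parts gives
\[
0\le F''=\int_\Sigma\big(|\nabla^\Sigma\varphi|^2-Q\varphi^2\big)f-\int_{\partial\Sigma}q\varphi^2f .
\]
With $\varphi=f^{-1/2}$ this becomes
\[
\int_\Sigma Q+\int_{\partial\Sigma}q\le\frac14\int_\Sigma|\nabla^\Sigma\psi|^2. \tag{3.3}
\]

Suppose now that
\begin{align}
\tfrac12R-\Delta\psi-|\nabla\psi|^2+\tfrac23h^2&>|\nabla h|&&\text{on }\Sigma, \tag{3.4}\\
H+\psi_\nu-h\cos\theta&\ge|\nabla\theta|&&\text{on }\partial\Sigma. \tag{3.5}
\end{align}
Let $K$ be the Gauss curvature of $\Sigma$. The Gauss equation and the identity $\Delta\psi=\Delta_\Sigma\psi+H_\Sigma\psi_N+\nabla^2\psi(N,N)$ give
\begin{align*}
Q={}&-K+\Delta_\Sigma\psi+|\nabla^\Sigma\psi|^2+\big(\tfrac12R-\Delta\psi-|\nabla\psi|^2+h_N\big)\\
&+\big(\tfrac12|A|^2+\tfrac12H_\Sigma^2+H_\Sigma\psi_N+\psi_N^2\big).
\end{align*}
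Since $|A|^2\ge\frac12H_\Sigma^2$, the last bracket is at least
\[
\tfrac34H_\Sigma^2+H_\Sigma\psi_N+\psi_N^2=\tfrac23h^2+\tfrac1{12}(H_\Sigma-2\psi_N)^2 .
\]
So (3.4) yields
\[
Q>-K+\Delta_\Sigma\psi+|\nabla^\Sigma\psi|^2. \tag{3.6}
\]

Let $e$ be a unit tangent of $\partial\Sigma$, and let $\kappa=-\langle\nabla_ee,\eta\rangle$ be its geodesic curvature. By (3.2),
\[
\II(e,e)=\cos\theta\,A(e,e)+\kappa\sin\theta,\qquad
\psi_\nu=\psi_N\cos\theta+\psi_\eta\sin\theta .
\]
Hence, by (3.5),
\[
(q+\kappa+\psi_\eta)\sin\theta=H+\psi_\nu-h\cos\theta+\theta_\tau\ge0. \tag{3.7}
\]
Insert (3.6) and (3.7) in (3.3). The integrals of $\Delta_\Sigma\psi$ and $\psi_\eta$ cancel, and Gauss--Bonnet gives
\[
2\pi\chi(\Sigma)>\frac34\int_\Sigma|\nabla^\Sigma\psi|^2\ge0 .
\]

Thus $\Sigma$ is a disk, a sphere or a two-sided projective plane. In each case a loop in $\Sigma$ that contracts in $M$ also contracts in $\Sigma$. (The essential loop of a two-sided projective plane reverses the orientation of $M$.)

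Assume (3.4) and (3.5) on every component, and consider a loop in $V$ that contracts in $M$. Make the contracting map of the disk transverse to the frontier of $V$, so that the preimage of the frontier is a finite union of disjoint circles. Inside each outermost circle, replace the map by a contraction within the frontier. The new map takes values in $\overline V$. This proves the following.

\begin{theorem}
In the setting of Theorem 2.2, assume (3.4) and (3.5) along the frontier of $V$. Then every loop in $V$ that is contractible in $M$ is contractible in $\overline V$.
\end{theorem}

\section{Radius of manifolds with scalar curvature bounded below}

For a Jordan curve $\Gamma\subset\partial M$, let $\Gamma_r$ be the set of points of $M$ at distance less than $r$ from $\Gamma$. Let $R_\Gamma$ be the supremum of those $r$ for which $\Gamma$ bounds no disk in $\Gamma_r$. As in \cite[\S4]{Y}, $\Rad(M)$ is the supremum of $R_\Gamma$ over the Jordan curves $\Gamma\subset\partial M$ that bound an embedded disk in $M$ and a domain in $\partial M$.

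Fix constants $c,\Lambda>0$. We make the potential a function of the angle. With $\beta=\frac c2-\frac{3\Lambda}{4c}$, put
\[
h(\theta)=\frac{c}{2\cos\theta}+\beta\cos\theta,\qquad
P(\theta)=\frac c2-\beta\cos^2\theta=\frac c2\sin^2\theta+\frac{3\Lambda}{4c}\cos^2\theta>0 .
\]
Then $h\to+\infty$ as $\theta\to\pi/2$, and direct computation gives
\[
c-h\cos\theta=P,\qquad
\frac{dh}{d\theta}=\frac{P\sin\theta}{\cos^2\theta},\qquad
\Lambda-\frac23c^2+\frac23h^2=\frac{2P^2}{3\cos^2\theta}.
\]
The quantity $1+\frac12\sin\theta$ is at least $1$ and at least $\frac32\sin\theta$. So if a function $\theta:M\to[0,\pi/2)$ satisfies the single inequality
\[
\big(1+\tfrac12\sin\theta\big)|\nabla\theta|<P(\theta), \tag{4.1}
\]
then $\theta$ and $h=h(\theta)$ satisfy both of
\[
|\nabla h|<\Lambda-\tfrac23c^2+\tfrac23h^2,\qquad |\nabla\theta|<c-h\cos\theta. \tag{4.2}
\]
The distance needed for $\theta$ to climb from $0$ to $\pi/2$ under (4.1) is $r_0=r_0(c,\Lambda)=L(\pi/2)$, where
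\[
L(\theta)=\int_0^\theta\frac{1+\frac12\sin t}{P(t)}\,dt .
\]
Since $\int_0^{\pi/2}(a_1\sin^2t+a_2\cos^2t)^{-1}dt=\pi/(2\sqrt{a_1a_2})$, we have
\[
r_0<\frac32\int_0^{\pi/2}\frac{dt}{P(t)}=\sqrt{\frac32}\,\frac{\pi}{\sqrt\Lambda}. \tag{4.3}
\]

Let $\Gamma\subset\partial M$ be a Jordan curve that is contractible in $M$, and let $r>r_0$. Suppose that a smooth function $\psi$ on $M$ satisfies
\[
\tfrac12R-\Delta\psi-|\nabla\psi|^2\ge\Lambda-\tfrac23c^2\ \text{ on }\Gamma_r,\qquad
H+\psi_\nu\ge c\ \text{ on }\Gamma_r\cap\partial M. \tag{4.4}
\]
Fix $s\in(r_0,r)$. Smoothing a truncated distance function, we find a smooth $\rho:M\to[0,r_0]$ with $|\nabla\rho|\le1$, $\rho=0$ on $\Gamma$, and $\rho=r_0$ outside $\Gamma_s$. For $0<\lambda<1$ put
\[
\theta=L^{-1}(\lambda\rho),\qquad h=h(\theta).
\]
Then (4.1) holds, and hence so does (4.2). The zeros of $\theta$ lie in $\Gamma_s$, and $h=c-P(0)<c$ there. By (4.4) and Theorem 2.2, the minimizer $V$ of $F$ has smooth frontier and contains $\Gamma$.

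We claim that $\overline V\subset\Gamma_r$ when $\lambda$ is close to $1$. Choose a smooth function $b$ that is positive on $\overline{\Gamma_s}$ and negative outside $\Gamma_r$. By a $C^0$-small change we may assume that $b_\nu>0$ on $\partial M$ and that $0$ is a regular value. Put
\[
B=\{b<0\},\qquad Z=-\nabla b/\max(|\nabla b|,\delta),
\]
where $\delta>0$ is a lower bound for $|\nabla b|$ on $\{b=0\}$. Then $\Div(fZ)$ is bounded, and $\langle Z,\nu\rangle$ has a negative upper bound on $\partial M$. These bounds do not depend on $\lambda$. On $\overline B$ the functions $\cos\theta$ and $h$ are constant, and they tend to $0$ and $+\infty$ as $\lambda\to1$. So for $\lambda$ near $1$, Lemma 2.1(b) shows that $V$ misses the open set $B\supset M\setminus\Gamma_r$. This proves the claim.

Along the frontier of $V$, (4.2) and (4.4) now give (3.4) and (3.5). By Theorem 3.1, $\Gamma$ contracts in $\overline V\subset\Gamma_r$. Dehn's lemma \cite{P} states that a Jordan curve in the boundary of a three-manifold that contracts in the manifold bounds an embedded disk there. Applying it to $\Gamma_r$, we obtain the following.

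\begin{theorem}
Let $c,\Lambda>0$ and $r>r_0(c,\Lambda)$. Let $\Gamma\subset\partial M$ be a Jordan curve that is contractible in $M$. If some smooth function $\psi$ satisfies (4.4), then $\Gamma$ bounds an embedded disk in $\Gamma_r$.
\end{theorem}

\section{Existence of apparent horizons}

Let $(M,g,p)$ be an initial data set, so that $p$ is a smooth symmetric two-tensor. Its energy and momentum densities are
\[
\mu=\tfrac12\big(R-|p|^2+(\tr p)^2\big),\qquad J=\Div\big(p-(\tr p)g\big).
\]
An apparent horizon is a closed embedded surface $S$ with $H_S+\tr_Sp=0$ for some choice of unit normal field. For a function $u$, with $D$ the connection of $g$, put
\[
\bar g=g+du^2,\qquad W=\sqrt{1+|Du|^2},\qquad k=W^{-1}D^2u-p .
\]
Jang's equation is $\tr_{\bar g}k=0$. We use two classical results of Schoen and Yau, both surveyed in \cite{AEM}. Neither involves the radius.

\medskip
(A) \emph{If $H>|\tr_{\partial M}p|$ and the interior of $M$ contains no apparent horizon, then Jang's equation has a solution $u\in C^\infty(M)$ with $u=0$ on $\partial M$} \cite[Proposition 4]{SY81}, \cite{SY83}.

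(B) \emph{For any solution, the field $X$ that is $\bar g$-dual to $k(\,\cdot\,,Du/W)$ satisfies}
\[
\tfrac12\bar R\ge\mu-|J|_g+|X|_{\bar g}^2-\Div_{\bar g}X \tag{5.1}
\]
\cite[(2.25)]{SY81}.
\medskip

In (A), $u$ is a limit of solutions of $\tr_{\bar g}k=\varepsilon u$, which can blow up only along apparent horizons. The boundary hypothesis supplies the barriers $\pm\zeta(d)$, uniformly in $\varepsilon$. Here $d$ is the distance to $\partial M$, and the graph of $\zeta$ is a short convex circular arc of curvature $\kappa_0<\min(H-|\tr_{\partial M}p|)$ that rises from the origin and ends with a vertical tangent. On these barriers Jang's operator equals $\mp(H-\kappa_0)-\tr_{\partial M}p+o(1)$ as the arc shrinks.

Assume the hypotheses of (A). On $\partial M$ we have $Du=u_\nu\nu$, so the unit normal and mean curvature for $\bar g$ are $\bar\nu=\nu/W$ and $\bar H=H/W$. Also $\tr_{\partial M}D^2u=Hu_\nu$. Jang's equation then reads
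\[
W^{-2}k(\nu,\nu)=\tr_{\partial M}p-Hu_\nu/W .
\]
Since $\bar g(X,\bar\nu)=u_\nu W^{-2}k(\nu,\nu)$ and $|u_\nu|\le W$, we get
\[
\bar H-\bar g(X,\bar\nu)=WH-u_\nu\tr_{\partial M}p\ \ge\ H-|\tr_{\partial M}p|. \tag{5.2}
\]

Now work in the metric $\bar g$. Let $f=e^\psi$ be the positive first eigenfunction of the nonnegative quadratic form $\int_M|\nabla\varphi+\varphi X|^2$ on $H^1(M)$. It is smooth, and
\[
-\Delta f+(|X|^2-\Div X)f\ge0\ \text{ in }M,\qquad
f_{\bar\nu}+\bar g(X,\bar\nu)f=0\ \text{ on }\partial M .
\]
With (5.1) and (5.2) this gives
\[
\tfrac12\bar R-\Delta\psi-|\nabla\psi|^2\ge\mu-|J|_g,\qquad
\bar H+\psi_{\bar\nu}\ge H-|\tr_{\partial M}p| .
\]
Because $\bar g\ge g$, each $\bar g$-tube lies in the $g$-tube of the same radius. Theorem 4.1, applied to $(M,\bar g)$, therefore yields the following.

\begin{theorem}
Let $(M,g,p)$ be a compact initial data set with $H>|\tr_{\partial M}p|$ and no apparent horizon in its interior. Let $c,\Lambda>0$ and $r>r_0(c,\Lambda)$. Let $\Gamma\subset\partial M$ be a Jordan curve that is contractible in $M$, and suppose that
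\[
\tfrac23c^2+\mu-|J|\ge\Lambda\ \text{ on }\Gamma_r,\qquad
H-|\tr_{\partial M}p|\ge c\ \text{ on }\Gamma_r\cap\partial M .
\]
Then $\Gamma$ bounds an embedded disk in $\Gamma_r$.
\end{theorem}

If these two bounds hold everywhere, then $R_\Gamma\le r_0$ for every such $\Gamma$, and so $\Rad(M)\le r_0$. Since the inequality (4.3) is strict, we obtain Yau's theorem, including the case of equality.

\begin{theorem}[Yau]
Let $(M,g,p)$ be a compact three-dimensional initial data set with
$c=\min_{\partial M}(H-|\tr_{\partial M}p|)>0$. Suppose that $\frac23c^2+\mu-|J|\ge\Lambda$ on $M$ for a constant $\Lambda>0$. If
\[
\Rad(M)\ge\sqrt{\frac32}\,\frac{\pi}{\sqrt\Lambda},
\]
or merely $\Rad(M)>r_0(c,\Lambda)$, then the interior of $M$ contains an apparent horizon.
\end{theorem}

No sign is imposed on $\mu-|J|$. Under the dominant energy condition one may take $\Lambda=\frac23c^2$. Then $P\equiv c/2$, and the threshold $3\pi/(2c)$ improves to $r_0=(\pi+1)/c$.

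\begin{remark}
{\em It matters that $\Gamma$ lies in $\partial M$, as it does in \cite{Y}. The theorem is sometimes quoted, for instance in \cite{DMY}, with the radius of \cite{SY83}, which uses curves whose tubes avoid $\partial M$. For general data that version fails.

Given $\ell$, take a smooth family $\gamma_t$ of positively curved metrics on $S^2$, equal to the unit round metric for $|t|\ge1$. For $|t|\le\frac12$ let it be a fixed thin ellipsoid whose equator is farther than $2\ell$ from its poles. By Moser's argument, as in \cite{MS}, we may keep the area form fixed. On a ball consider the metric $ds^2+w(s)^2\gamma_{s/T}$. Here $w$ closes off a positively curved cap for $s\le-T$, equals $1$ on $[-T,T]$, and is a fixed slowly increasing function on $[T,T+1]$. For large $T$ we have $R>0$, and this persists when $w$ is perturbed so that $w'>0$ everywhere. The slices then have mean curvature $2w'/w>0$, so the maximum principle excludes closed minimal surfaces. With $p=0$ there is no horizon, and $c$ is bounded below independently of $\ell$. Yet the $\ell$-tube around the equator at $s=0$ avoids $\partial M$, and the equator does not contract in it. This example has $\mu>0$, so it does not address the vacuum case studied in \cite{DMY}.}
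\end{remark}

\begin{thebibliography}{99}

\bibitem{AEM} L. Andersson, M. Eichmair and J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, arXiv:1006.4601.

\bibitem{C} X. Chai, \emph{Rigidity and weak notions of spectral scalar curvature}, arXiv:2609.21721.

\bibitem{CEL} O. Chodosh, N. Edelen and C. Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025), Paper No. 2.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem{DM1} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568.

\bibitem{DM2} G. De Philippis and F. Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017), 217--234.

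\bibitem{DMY} D. Dey, P. Mondal and S.-T. Yau, \emph{Boundary-geometry-driven black hole formation in vacuum}, arXiv:2609.02311.

\bibitem{G} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, arXiv:2301.08270.

\bibitem{L} C. Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020), 1--37.

\bibitem{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity 32 (2015), 205002.

\bibitem{P} C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. 66 (1957), 1--26.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.

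\bibitem{SY81} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{SY83} R. Schoen and S.-T. Yau, \emph{The existence of a black hole due to condensation of matter}, Comm. Math. Phys. 90 (1983), 575--579.

\bibitem{T} J. E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977), 323--357.

\bibitem{W} Y. Wu, \emph{Capillary surfaces in manifolds with nonnegative scalar curvature and strictly mean convex boundary}, arXiv:2405.03993.

\bibitem{Y} S.-T. Yau, \emph{Geometry of three manifolds and existence of black hole due to boundary effect}, Adv. Theor. Math. Phys. 5 (2001), 755--767.

\end{thebibliography}
\end{document}
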